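# A Short Proof of the Validity of Surrogate Assisted Semi-supervised Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Guo and Cai proved that their surrogate assisted semi-supervised (SAS) estimator of an individual risk is asymptotically normal, even when the high dimensional risk model is dense and mis-specified. We give a short, self-contained proof of this theorem for the same estimator under the same dimension condition. The main step bounds the Taylor remainder of the loss from below by a multiple of the *absolute value* of the increment, minus a constant. Because this bound is global, a single inequality gives existence and the $L_1$ and $L_2$ rates for all three penalized estimators in the procedure. The proof uses no restricted strong convexity theorem, truncation, peeling, cone condition or case analysis. One mean square bound then gives both the linear expansion and the consistency of the variance estimator.

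## 1 Introduction

Risk models built from electronic health records often have many predictors and few reliable labels, since the outcome must be established by chart review. Surrogates of the outcome, such as diagnostic codes, are recorded for every patient. The SAS procedure of Hou, Guo and Cai (2021), henceforth HGC, fits a sparse imputation model to the labeled patients, fits the risk model to the imputed outcomes, and corrects the regularization bias. Their main result, Theorem 2, establishes $\sqrt n$-inference for an individual prediction. It allows the risk model to have more nonzero coefficients than there are labels.

The difficulty lies in the rates of three $L_1$-penalized estimators, each of which depends on the previous one. The predictors are unbounded and the derivative of the link is not bounded away from zero. The sparsity may also far exceed the square root of the sample size, so entrywise control of the empirical Hessian is not enough.

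In the supervised literature, such rates usually come from restricted strong convexity (Negahban et al., 2010; Wainwright, 2019, Chapter 9), which is proved by truncation, contraction, concentration and peeling. For Lipschitz losses and bounded predictors, van de Geer (2007, 2008) replaces peeling by a localization argument based on convexity. Quadratic losses can be treated by a transfer principle (Oliveira, 2013), truncation (van de Geer and Muro, 2014) or the small-ball method (Lecué and Mendelson, 2016).

With imputed outcomes, the error of the first stage must also be tracked; see Bradic et al. (2021) for least squares. HGC import restricted strong convexity and the first stage rate from the supervised literature. They then prove two oracle inequalities, each by localizing, separating two cases, and deriving a cone condition from the optimality conditions. They finish by bounding five remainder terms for the estimator and four for its variance.

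Our proof starts from the scalar inequality
$$
f(a+t)-f(a)-f'(a)t\ \ge\ r f''(a)^2|t|-Cr^2, \tag{1}
$$
which holds for all $a,t$ and all small $r\ge0$ when $f$ is convex with a bounded Lipschitz second derivative. The right side involves $t$ only through $|t|$. This function is Lipschitz, so nothing has to be truncated, and it is homogeneous, so a bound on the unit $L_1$ ball extends to the whole space. Choosing $r$ proportional to the desired rate $\delta$ shows that each penalized objective $F$ satisfies
$$
F(\theta_0+v)-F(\theta_0)\ \ge\ \delta\|v\|_2+\tfrac14\lambda\|v\|_1-C\delta^2\qquad\text{for every }v .
$$
Both rates can be read off this display. The only results we quote are textbook facts on sums of independent variables, listed in Appendix C.

Several ingredients are due to others. The closest antecedent is the work of Plan and Vershynin (2014, Lemma 2.1; 2016, Section 4). They control the empirical mean of $|v^\top Z|$ for Gaussian $Z$ by symmetrization and contraction, and use it to bound a quadratic loss from below. Our Lemma A3 is their argument for sub-Gaussian vectors. For quadratic $f$, (1) is completion of the square, and convex conjugates appear in a related role in van de Geer (2008). HGC already split the score into a part small in $L_\infty$ and a part small in $L_2$, and they observed that the imputation model cancels from the bias. The conditioning argument for cross-fitting follows Chernozhukov et al. (2018, 2021). Our contribution is the use of (1) with a free level $r$, which replaces the curvature theorem and all three rate analyses by one lemma.

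Section 2 fixes the setting and Section 3 recalls the SAS procedure. Section 4 states the theorems, and the Supplementary Material proves them in full. References to HGC follow the 2021 arXiv version.

## 2 Settings and Notations

Let $(Y_i,X_i,S_i)$, $i=1,\dots,N$, be i.i.d. Here $Y_i\in\mathbb R$ is the outcome, $X_i\in\mathbb R^{p+1}$ holds the predictors with first coordinate one, and $S_i\in\mathbb R^q$ holds the surrogates. Write $W_i=(X_i^\top,S_i^\top)^\top$. The outcome is observed only for $i\le n$, and $\rho=n/N$. The dimensions grow with $n$, and the distribution may depend on $n$. HGC assume $\rho\to0$; we need only $\limsup\rho<1$.

For a known link $g$ with anti-derivative $G$, the risk parameter $\beta_0$ and the imputation parameter $\gamma_0$ solve
$$
\mathbb E[X_i\{Y_i-g(\beta_0^\top X_i)\}]=0,\qquad \mathbb E[W_i\{Y_i-g(\gamma_0^\top W_i)\}]=0. \tag{2}
$$
Neither working model has to be correct. Given the covariates $x_{\rm new}\neq0$ of a new individual, independent of the data, put
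$$
x_{\rm std}=\frac{x_{\rm new}}{\|x_{\rm new}\|_2},\qquad H(\beta)=\mathbb E\{g'(\beta^\top X_i)X_iX_i^\top\},\qquad u_0=H(\beta_0)^{-1}x_{\rm std}.
$$
We condition on $x_{\rm new}$ throughout and so treat it as a deterministic sequence. The numbers of nonzero entries of $\gamma_0,\beta_0,u_0$ are $s_\gamma,s_\beta,s_u$. A sparsity of zero is counted as one, since the intercepts are always estimated.

**Notations.** The vector $v_{-1}$ is $v$ without its first coordinate. For $j=1,2$, let $\|V\|_{\psi_j}=\inf\{t>0:\mathbb E\exp(|V/t|^j)\le2\}$. For a random vector, $\|U\|_{\psi_2}=\sup_{\|v\|_2=1}\|v^\top U\|_{\psi_2}$. The positive constants $c,C$ do not depend on $n$ and may change from line to line. We abbreviate "with probability tending to one" as w.h.p.

## 3 Methodology

### 3.1 SAS Estimation of $\beta_0$

Let $\ell(y,t)=G(t)-yt$ be the negative pseudo log-likelihood. (HGC display the opposite sign, but their proofs minimize this convex loss.) For a training set $\mathcal T\subseteq\{1,\dots,N\}$ with labeled part $\mathcal T_L$, define
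$$
\hat\gamma_{\mathcal T}\in\arg\min_\gamma\ \frac1{|\mathcal T_L|}\sum_{i\in\mathcal T_L}\ell(Y_i,\gamma^\top W_i)+\lambda_\gamma\|\gamma_{-1}\|_1, \tag{3}
$$
$$
\hat\beta_{\mathcal T}\in\arg\min_\beta\ \frac1{|\mathcal T|}\sum_{i\in\mathcal T}\ell(\tilde Y_i,\beta^\top X_i)+\lambda_\beta\|\beta_{-1}\|_1, \tag{4}
$$
where $\tilde Y_i=Y_i$ for $i\le n$ and $\tilde Y_i=g(\hat\gamma_{\mathcal T}^\top W_i)$ for $i>n$. The full sample gives $\hat\gamma$ and $\hat\beta$.

Here and below, a minimizer may be selected by any measurable rule based on the data in its objective. If there is none, the estimate is set to zero. We prove that minimizers exist w.h.p.

### 3.2 SAS Inference for Individual Prediction

Fix $K\ge3$. Independently of the data, split the labeled indices into $\mathcal I_1,\dots,\mathcal I_K$ and the unlabeled indices into $\mathcal J_1,\dots,\mathcal J_K$, with approximately equal sizes:
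$$
|\mathcal I_k|/n=1/K+O(n^{-1/2}),\qquad |\mathcal J_k|/N=(1-\rho)/K+O(n^{-1/2}). \tag{5}
$$
Fold $k$ is $\mathcal F_k=\mathcal I_k\cup\mathcal J_k$. Let $\hat\gamma^{(k)},\hat\beta^{(k)}$ be the estimators (3) and (4) trained without fold $k$. Let $\hat\beta^{(k,k')}$ be trained without folds $k$ and $k'$. The direction $u_0$ is estimated by
$$
\hat u^{(k)}\in\arg\min_u\ \frac1{N-|\mathcal F_k|}\sum_{k'\ne k}\sum_{i\in\mathcal F_{k'}}\tfrac12 g'(\hat\beta^{(k,k')\top}X_i)(u^\top X_i)^2-u^\top x_{\rm std}+\lambda_u\|u\|_1. \tag{6}
$$

For $\vartheta=(u,\beta,\gamma)$, define the labeled and unlabeled scores
$$
\begin{aligned}
A_i(\vartheta)&=u^\top X_i\{Y_i-(1-\rho)g(\gamma^\top W_i)-\rho\, g(\beta^\top X_i)\},\\
B_i(\vartheta)&=u^\top X_i\{g(\gamma^\top W_i)-g(\beta^\top X_i)\}.
\end{aligned}
$$
Write $\vartheta_0=(u_0,\beta_0,\gamma_0)$ and $\hat\vartheta_k=(\hat u^{(k)},\hat\beta^{(k)},\hat\gamma^{(k)})$. Set $\hat\phi_i=A_i(\hat\vartheta_k)$ for $i\in\mathcal I_k$ and $\hat\phi_i=\rho B_i(\hat\vartheta_k)$ for $i\in\mathcal J_k$. In this notation, the debiased estimator of $x_{\rm std}^\top\beta_0$ and the variance estimator of HGC are
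$$
\hat\tau=\frac1K\sum_{k=1}^K x_{\rm std}^\top\hat\beta^{(k)}+\frac1n\sum_{i=1}^N\hat\phi_i,\qquad \hat V_{\rm SAS}=\frac1n\sum_{i=1}^N\hat\phi_i^2. \tag{7}
$$
Their display for $\hat V_{\rm SAS}$ has $\hat\gamma$ in place of $\hat\gamma^{(k)}$ in the unlabeled terms. Our proof covers both versions.

## 4 Theory

### 4.1 Assumptions

We use the assumptions of HGC, whose constants do not depend on $n$.

**Assumption 1.**

a) $\|Y_i-g(\gamma_0^\top W_i)\|_{\psi_2}\le\nu_1$ and $\|Y_i-g(\beta_0^\top X_i)\|_{\psi_2}\le\nu_2$.

b) $0\le g'\le M$ and $|g''|\le M$.

**Assumption 2.**

a) $\|W_i\|_{\psi_2}\le\sigma_{\max}/\sqrt2$.

b) For every unit vector $v$ of the appropriate dimension,
$$
\mathbb E[\{g'(\beta_0^\top X_i)\wedge1\}(v^\top X_i)^2]\ge\sigma_{\min}^2,\qquad \mathbb E[\{g'(\gamma_0^\top W_i)\wedge1\}(v^\top W_i)^2]\ge\sigma_{\min}^2 .
$$

c) For every unit vector $v$,
$$
\mathbb E[\{Y_i-(1-\rho)g(\gamma_0^\top W_i)-\rho\, g(\beta_0^\top X_i)\}^2(v^\top X_i)^2]\ge\sigma_{\min}^2 .
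$$

HGC display the bound on $g''$ without the absolute value and use it two-sidedly when bounding their term $T_1$. The penalty levels are
$$
\lambda_\gamma\asymp\sqrt{\log(p+q)/n},\qquad \lambda_\beta\asymp\lambda_u\asymp\sqrt{\log(p)/N}. \tag{8}
$$
As in their oracle inequalities, the lower constants in (8) must be sufficiently large, depending only on $K$ and the constants above.

### 4.2 Consistency of the SAS Estimation

The estimation theorem of HGC is obtained on the way to the main result.

**Theorem 1.** *Let Assumptions 1 and 2 hold, with $s_\gamma=o(n/\log(p+q))$, $s_\beta=o(N/\log p)$ and $\lambda_\gamma$ as in (8). There are constants $C_1,c_0>0$ such that, whenever $C_1\sqrt{\log(p)/N}\le\lambda_\beta\le c_0/\sqrt{s_\beta}$,*
$$
\begin{aligned}
\|\hat\beta-\beta_0\|_2&=O_p\Big(\sqrt{s_\beta}\,\lambda_\beta+(1-\rho)\sqrt{s_\gamma\log(p+q)/n}\Big),\\
\|\hat\beta-\beta_0\|_1&=O_p\Big(s_\beta\lambda_\beta+(1-\rho)^2s_\gamma\log(p+q)/(n\lambda_\beta)\Big).
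\end{aligned}
$$
*The same holds for every $\hat\beta^{(k)}$ and $\hat\beta^{(k,k')}$.*

HGC do not display an upper limit on $\lambda_\beta$, but their proof needs one, because it bounds $\|\hat\beta-\beta_0\|_2\wedge1$. Remark A1 shows that a limit is necessary. It holds automatically for the choice (8) and for their $L_1$-optimal choice, so it places no restriction on the main theorem.

### 4.3 $\sqrt n$-inference with Debiased SAS Estimator

**Theorem 2 (HGC, Theorem 2).** *Let Assumptions 1 and 2 hold, take the penalties (8), and suppose that*
$$
(1-\rho)^4\frac{s_\gamma^2\log(p+q)^2}{n}+\frac{\rho(s_\beta^2+s_\beta s_u)\log(p)^2}{N}+(1-\rho)^2\frac{s_\gamma s_u\log(p+q)\log(p)}{N}=o(1). \tag{9}
$$
*Then, conditionally on $x_{\rm new}$,*
$$
\sqrt n\,\hat V_{\rm SAS}^{-1/2}\Big(\hat\tau-\frac{x_{\rm new}^\top\beta_0}{\|x_{\rm new}\|_2}\Big)\xrightarrow{\ \mathscr L\ }N(0,1).
$$
*Moreover $\hat V_{\rm SAS}-V_{\rm SAS}=o_p(1)$, where the asymptotic variance*
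$$
V_{\rm SAS}=\mathbb E\{A_i(\vartheta_0)^2\}+\rho(1-\rho)\,\mathbb E\{B_i(\vartheta_0)^2\}
$$
*is bounded away from zero and infinity.*

Let $\mathcal Z_{\alpha/2}$ be the upper $\alpha/2$ normal quantile. Since $g$ is nondecreasing, the interval with endpoints $g\{\|x_{\rm new}\|_2(\hat\tau\pm\mathcal Z_{\alpha/2}(\hat V_{\rm SAS}/n)^{1/2})\}$ covers $g(x_{\rm new}^\top\beta_0)$ with probability at least $1-\alpha+o(1)$. Equality holds when $g$ is strictly increasing.

# Supplementary Material

Appendix A proves the two theorems. Appendix B proves the two elementary inequalities on which they rest, and Appendix C lists the textbook facts we use.

## A Proofs of Main Results

**Definition A1.** The $2K$ sets $\mathcal I_k,\mathcal J_k$ are called *blocks*. A family of random objects $(h_i)$ is *cross-fitted* if each $h_i$ depends only on observation $i$ and on the observations outside the block of $i$. We write $\mathbb E_i$ for conditional expectation given the observations outside that block.

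Under this conditioning, the $h_i$ within a block are independent and observation $i$ keeps its original law.

By Assumption 2a, each fixed moment of $v^\top W_i$ and $v^\top X_i$ is bounded over unit vectors $v$. Since $g$ and $g'$ are $M$-Lipschitz,
$$
\|g(\gamma^\top W_i)-g(\gamma_0^\top W_i)\|_{\psi_2}\le C\|\gamma-\gamma_0\|_2,\qquad \|g(\beta^\top X_i)-g(\beta_0^\top X_i)\|_{\psi_2}\le C\|\beta-\beta_0\|_2, \tag{A.1}
$$
$$
\|H(\beta)-H(\beta_0)\|_{\rm op}\le M\sup_{\|v\|_2=1}\mathbb E\{|(\beta-\beta_0)^\top X_i|(v^\top X_i)^2\}\le C\|\beta-\beta_0\|_2. \tag{A.2}
$$
Also $\|H(\beta)\|_{\rm op}\le C$ for all $\beta$, and $H(\beta_0)\succeq\sigma_{\min}^2I$. Hence $c\le\|u_0\|_2\le C$.

### A1 Proof of Theorem 1

Each of the objectives (3), (4) and (6) has the form
$$
F(\theta)=\frac1m\sum_i f_i(\theta^\top Z_i)-\theta^\top z+\lambda\,{\rm pen}(\theta),\qquad\theta\in\mathbb R^d .
$$
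The sum runs over a fixed set of $m$ indices, the design $(Z_i)$ is $(X_i)$ or $(W_i)$, and $z$ is a fixed vector. The penalty is $\|\theta\|_1$ or $\|\theta_{-1}\|_1$. The random functions $f_i$ are cross-fitted, $0\le f_i''\le M$, and $f_i''$ is $M$-Lipschitz.

Fix a deterministic target $\theta_0$ with at most $s$ nonzero entries, where $s\ge1$, and put
$$
e_i=f_i'(\theta_0^\top Z_i),\qquad w_i=f_i''(\theta_0^\top Z_i),\qquad b=\frac1m\sum_i\mathbb E_i(e_iZ_i)-z,\qquad\delta=\sqrt s\,\lambda+\|b\|_2 .
$$

**Lemma A1 (Oracle inequality).** *Let Assumption 2a hold, and let $d\to\infty$, $s\log d=o(m)$ and $\|b\|_2=o_p(1)$. Suppose that for some constant $L$, w.h.p. for all $i$,*
$$
\mathbb E_i\exp(e_i^2/L^2)\le2,\qquad \mathbb E_i(w_iZ_iZ_i^\top)\succeq\tfrac12\sigma_{\min}^2I. \tag{A.3}
$$
*There are constants $C_0,c_0>0$ such that, if $C_0\sqrt{\log(d)/m}\le\lambda\le c_0/\sqrt s$, then w.h.p. $F$ has a minimizer and every minimizer $\hat\theta$ satisfies*
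$$
\|\hat\theta-\theta_0\|_2\le C\delta,\qquad\|\hat\theta-\theta_0\|_1\le C\delta^2/\lambda .
$$

*Proof.* We first control the two random quantities
$$
\xi=\Big\|\frac1m\sum_i\{e_iZ_i-\mathbb E_i(e_iZ_i)\}\Big\|_\infty,\qquad
\eta=\sup_{\|v\|_1\le1}\frac1m\sum_i\big\{\mathbb E_i(w_i^2|v^\top Z_i|)-w_i^2|v^\top Z_i|\big\}\ge0 .
$$
Each is at most the sum of the contributions of the $2K$ blocks. Fix a block and condition on the data outside it. Those data determine whether (A.3) holds on the block. When it does, the coordinates of $e_iZ_i-\mathbb E_i(e_iZ_i)$ have bounded conditional $\psi_1$ norm. By Bernstein's inequality and a union bound, the contribution to $\xi$ then exceeds $C\sqrt{\log(d)/m}$ with probability at most $2/d$. By Lemma A3 with $U_i=w_i^2Z_i$, the contribution to $\eta$ always has mean at most $C\sqrt{\log(d)/m}$. Thus, for $C_0$ large,
$$
\xi\le\lambda/2\ \text{ w.h.p.},\qquad\eta=O_p\big(\sqrt{\log(d)/m}\big). \tag{A.4}
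$$

Next, the Cauchy–Schwarz inequality and (A.3) give a constant $\kappa>0$ such that, w.h.p. for all $i$ and $v\ne0$,
$$
\mathbb E_i(w_i^2|v^\top Z_i|)\ge\frac{[\mathbb E_i\{w_i(v^\top Z_i)^2\}]^2}{\mathbb E|v^\top Z_i|^3}\ge\kappa\|v\|_2. \tag{A.5}
$$
Let $\mathcal O$ be the support of $\theta_0$ together with the first coordinate, so that $|\mathcal O|\le2s$. For either penalty, the triangle inequality gives
$$
{\rm pen}(\theta_0+v)-{\rm pen}(\theta_0)\ge\|v\|_1-2\|v_{\mathcal O}\|_1\ge\|v\|_1-3\sqrt s\,\|v\|_2. \tag{A.6}
$$

Now apply Lemma A2 to each $f_i$, and use (A.5) and (A.6). W.h.p., simultaneously for all $v\in\mathbb R^d$ and $0\le r\le1/(2M)$,
$$
\begin{aligned}
F(\theta_0+v)-F(\theta_0)
&\ge v^\top\Big(\frac1m\sum_ie_iZ_i-z\Big)+\frac rm\sum_iw_i^2|v^\top Z_i|-2M^3r^2+\lambda\|v\|_1-3\sqrt s\,\lambda\|v\|_2\\
&\ge(\kappa r-3\delta)\|v\|_2+(\lambda-\xi-r\eta)\|v\|_1-2M^3r^2 .
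\end{aligned}
$$
In the last step, the first term is at least $-\|b\|_2\|v\|_2-\xi\|v\|_1$ and the second is at least $r\kappa\|v\|_2-r\eta\|v\|_1$.

Take $r=4\delta/\kappa$ and $c_0=\kappa/(16M)$. Then $r\le1/(4M)+o_p(1)$, so this choice is admissible w.h.p. By (A.4),
$$
r\eta/\lambda=(4/\kappa)\big(\sqrt s\,\eta+\|b\|_2\,\eta/\lambda\big)=o_p(1).
$$
Therefore, w.h.p.,
$$
F(\theta_0+v)-F(\theta_0)\ge\delta\|v\|_2+\tfrac14\lambda\|v\|_1-C\delta^2\qquad\text{for all }v\in\mathbb R^d .
$$
The continuous function $F$ is thus coercive and attains its minimum. At any minimizer the left side is at most zero, which gives both bounds. ∎

**Consistency.** Let $\mathcal T$ be the full sample with at most two folds removed. By (5), $|\mathcal T_L|\asymp n$ and $|\mathcal T|\asymp N$.

For (3), take $f_i=\ell(Y_i,\cdot)$, $Z_i=W_i$, $z=0$ and $\theta_0=\gamma_0$. Assumptions 1a and 2b give (A.3), and (2) gives $b=0$. By Lemma A1,
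$$
\|\hat\gamma_{\mathcal T}-\gamma_0\|_2=O_p\big(\sqrt{s_\gamma\log(p+q)/n}\big)=o_p(1). \tag{A.7}
$$

For (4), take $f_i=\ell(\tilde Y_i,\cdot)$, $Z_i=X_i$, $z=0$ and $\theta_0=\beta_0$. This family is cross-fitted, because $\hat\gamma_{\mathcal T}$ uses only labeled data and enters only unlabeled terms. Here $w_i=g'(\beta_0^\top X_i)$. For $i\le n$ we have $e_i=g(\beta_0^\top X_i)-Y_i$, and for $i>n$,
$$
e_i=\{g(\beta_0^\top X_i)-Y_i\}+\{Y_i-g(\gamma_0^\top W_i)\}+\{g(\gamma_0^\top W_i)-g(\hat\gamma_{\mathcal T}^\top W_i)\}.
$$
Assumptions 1a and 2b, with (A.1) and (A.7), give (A.3). By (2), only the last bracket contributes to $\mathbb E_i(e_iX_i)$. Testing against unit vectors and using (A.1), we obtain
$$
\|b\|_2\le C\,\frac{N-n}{|\mathcal T|}\,\|\hat\gamma_{\mathcal T}-\gamma_0\|_2=O_p\big((1-\rho)\sqrt{s_\gamma\log(p+q)/n}\big).
$$
Lemma A1 now gives both rates in Theorem 1. ∎

### A2 Proof of Theorem 2

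Part 1 derives the rate of $\hat u^{(k)}$. Part 2 treats the scores at the true parameters, Part 3 passes to the estimated scores, and Part 4 bounds the bias.

#### Part 1: Estimation rates

Put
$$
a_\gamma^2=\frac{s_\gamma\log(p+q)}n,\qquad a_\beta^2=\frac{s_\beta\log p}N,\qquad a_u^2=\frac{s_u\log p}N,\qquad a=(1-\rho)a_\gamma+a_\beta .
$$
The left side of (9) equals $n\{(1-\rho)^4a_\gamma^4+a_\beta^4+a_\beta^2a_u^2+(1-\rho)^2a_\gamma^2a_u^2\}$. So (9) is equivalent to
$$
\sqrt n\,a(a+a_u)\to0. \tag{A.8}
$$
Since $1-\rho\ge c$ and $\sqrt n\,a_\gamma\ge c$, this forces $a_\gamma,a_\beta,a_u\to0$. Theorem 1 therefore applies, and every $\hat\beta^{(k)}$ and $\hat\beta^{(k,k')}$ has $L_2$ error $O_p(a)$.

For (6), take $f_i(t)=\frac12g'(\hat\beta^{(k,k')\top}X_i)t^2$ for $i\in\mathcal F_{k'}$, with $Z_i=X_i$, $z=x_{\rm std}$ and $\theta_0=u_0$. This family is cross-fitted, and
$$
e_i=w_i\,u_0^\top X_i,\qquad 0\le w_i\le M,\qquad\mathbb E_i(w_iX_iX_i^\top)=H(\hat\beta^{(k,k')}).
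$$
Hence (A.3) follows from $\|u_0\|_2\le C$ and (A.2). The vector $b$ is a weighted average of the vectors $\{H(\hat\beta^{(k,k')})-H(\beta_0)\}u_0$, so $\|b\|_2=O_p(a)$ by (A.2). Applying Lemma A1 and collecting the rates, we have
$$
\|\hat\gamma^{(k)}-\gamma_0\|_2=o_p(1),\qquad\|\hat\beta^{(k)}-\beta_0\|_2=O_p(a),\qquad\|\hat u^{(k)}-u_0\|_2=O_p(a+a_u). \tag{A.9}
$$

#### Part 2: The scores at the true parameters

Let $\phi_i=A_i(\vartheta_0)$ for $i\le n$ and $\phi_i=\rho B_i(\vartheta_0)$ for $i>n$. These variables are independent, and they are centered by (2). Assumptions 1a and 2a bound the fourth moments of $A_i(\vartheta_0)$ and $B_i(\vartheta_0)$. Thus
$$
\frac1n\sum_{i=1}^N\mathbb E\phi_i^2=V_{\rm SAS}\le C,\qquad\frac1{n^2}\sum_{i=1}^N\mathbb E\phi_i^4\le\frac{C(n+\rho^4N)}{n^2}\to0 .
$$
Assumption 2c gives $V_{\rm SAS}\ge\sigma_{\min}^2\|u_0\|_2^2\ge c$. By Lyapunov's theorem and Chebyshev's inequality,
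$$
(nV_{\rm SAS})^{-1/2}\sum_{i=1}^N\phi_i\xrightarrow{\ \mathscr L\ }N(0,1),\qquad\frac1n\sum_{i=1}^N\phi_i^2=V_{\rm SAS}+o_p(1). \tag{A.10}
$$

#### Part 3: Asymptotic approximation and variance estimation

Both $A_i(\vartheta)$ and $B_i(\vartheta)$ have the form $(u^\top X_i)R_i(\vartheta)$. By Assumption 1a and (A.1), $\|R_i(\vartheta_0)\|_{\psi_2}\le C$ and $\|R_i(\vartheta)-R_i(\vartheta_0)\|_{\psi_2}\le C\|\vartheta-\vartheta_0\|_2$. The increment of either score is
$$
\{(u-u_0)^\top X_i\}R_i(\vartheta_0)+(u^\top X_i)\{R_i(\vartheta)-R_i(\vartheta_0)\}.
$$
So for $\|\vartheta-\vartheta_0\|_2\le1$, the Cauchy–Schwarz inequality gives
$$
\mathbb E\{A_i(\vartheta)-A_i(\vartheta_0)\}^2+\mathbb E\{B_i(\vartheta)-B_i(\vartheta_0)\}^2\le C\|\vartheta-\vartheta_0\|_2^2. \tag{A.11}
$$
The differences $D_i=\hat\phi_i-\phi_i$ are cross-fitted. By (A.9) and (A.11), w.h.p.,
$$
\frac1n\sum_{i=1}^N\mathbb E_iD_i^2\le C\,\frac{n+\rho^2N}n\,\max_k\|\hat\vartheta_k-\vartheta_0\|_2^2=o_p(1).
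$$
Restrict the sums to one block and condition on the data outside it. Then $n^{-1}\sum\mathbb E_iD_i^2$ is the mean of $n^{-1}\sum D_i^2$, and it bounds the variance of $n^{-1/2}\sum D_i$. A nonnegative variable with conditional mean $o_p(1)$ is itself $o_p(1)$, by Markov's inequality and bounded convergence. Adding over the blocks gives
$$
\frac1n\sum_{i=1}^ND_i^2=o_p(1),\qquad\frac1{\sqrt n}\sum_{i=1}^N(D_i-\mathbb E_iD_i)=o_p(1). \tag{A.12}
$$

By the triangle inequality in $\mathbb R^N$,
$$
\Big|\hat V_{\rm SAS}^{1/2}-\Big(\frac1n\sum_{i=1}^N\phi_i^2\Big)^{1/2}\Big|\le\Big(\frac1n\sum_{i=1}^ND_i^2\Big)^{1/2}=o_p(1).
$$
With (A.10), this proves $\hat V_{\rm SAS}=V_{\rm SAS}+o_p(1)$. The argument is unchanged if $\hat\gamma$ replaces $\hat\gamma^{(k)}$ in the unlabeled terms of $\hat V_{\rm SAS}$, because $\hat\gamma$ is consistent and uses only labeled data.

#### Part 4: Bias and conclusion

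Let $\bar A(\vartheta)=\mathbb EA_i(\vartheta)$ and $\bar B(\vartheta)=\mathbb EB_i(\vartheta)$. Since $\mathbb E_iD_i=\mathbb E_i\hat\phi_i$, (7) and (A.12) give
$$
\hat\tau-x_{\rm std}^\top\beta_0=\frac1n\sum_{i=1}^N\phi_i+\sum_{k=1}^K\Big\{\frac{x_{\rm std}^\top(\hat\beta^{(k)}-\beta_0)}K+\frac{|\mathcal I_k|}n\bar A(\hat\vartheta_k)+\frac{|\mathcal J_k|}N\bar B(\hat\vartheta_k)\Big\}+o_p(n^{-1/2}).
$$
Both $\bar A(\hat\vartheta_k)$ and $\bar B(\hat\vartheta_k)$ are $o_p(1)$ by (A.11). By (5), the $k$th bracket therefore equals $Q(\hat\vartheta_k)/K+o_p(n^{-1/2})$, where
$$
Q(\vartheta)=x_{\rm std}^\top(\beta-\beta_0)+\bar A(\vartheta)+(1-\rho)\bar B(\vartheta).
$$
The imputation model cancels from $Q$, because
$$
A_i(\vartheta)+(1-\rho)B_i(\vartheta)=u^\top X_i\{Y_i-g(\beta^\top X_i)\}.
$$
By (2), the mean of the right side is $-u^\top\bar H(\beta-\beta_0)$, where $\bar H=\int_0^1H\{\beta_0+t(\beta-\beta_0)\}\,dt$. Using $x_{\rm std}=H(\beta_0)u_0$ and (A.2), we find
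$$
|Q(\vartheta)|=\big|[\{H(\beta_0)-\bar H\}u_0+\bar H(u_0-u)]^\top(\beta-\beta_0)\big|\le C\big(\|\beta-\beta_0\|_2+\|u-u_0\|_2\big)\|\beta-\beta_0\|_2 .
$$
By (A.8) and (A.9), $Q(\hat\vartheta_k)=o_p(n^{-1/2})$. Hence
$$
\sqrt n\,(\hat\tau-x_{\rm std}^\top\beta_0)=\frac1{\sqrt n}\sum_{i=1}^N\phi_i+o_p(1).
$$
Theorem 2 follows from (A.10), the consistency of $\hat V_{\rm SAS}$ and Slutsky's lemma. ∎

## B Auxiliary Results

**Lemma A2.** *Suppose $0\le f''\le M$ and $f''$ is $M$-Lipschitz. For all $a,t\in\mathbb R$ and $0\le r\le1/(2M)$,*
$$
f(a+t)-f(a)-f'(a)t\ge rf''(a)^2|t|-2M^3r^2 .
$$

*Proof.* By reflection we may take $t\ge0$. The left side $\Delta(t)$ is convex and nonnegative. Put $w=f''(a)$ and $h=2rw$. Then
$$
\Delta'(h)\ge wh-Mh^2/2=2rw^2(1-Mr)\ge rw^2 .
$$
Hence $\Delta(t)\ge rw^2(t-h)$, by convexity if $t\ge h$ and by nonnegativity if $t<h$. Finally, $rw^2h\le2M^3r^2$. ∎

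The next lemma is the symmetrization and contraction argument (Ledoux and Talagrand, 1991), as used by Plan and Vershynin (2014). We include its proof for completeness.

**Lemma A3.** *Let $U_i\in\mathbb R^d$, $d\ge2$, be at most $m$ independent vectors with $\|U_i\|_{\psi_2}\le L$. Then*
$$
\mathbb E\sup_{\|v\|_1\le1}\sum_i\big(\mathbb E|v^\top U_i|-|v^\top U_i|\big)\le CL\sqrt{m\log d}.
$$

*Proof.* Let $U_i'$ be independent copies and $\varepsilon_i$ independent random signs. By Jensen's inequality and symmetry, the left side is at most
$$
\mathbb E\sup_v\sum_i\varepsilon_i\big(|v^\top U_i'|-|v^\top U_i|\big)\le2\,\mathbb E\sup_v\sum_i\varepsilon_i|v^\top U_i| .
$$
The absolute values can be removed one at a time. Indeed, for bounded functions $h,t$ and a random sign $\varepsilon$,
$$
\begin{aligned}
2\,\mathbb E\sup_v\{h(v)+\varepsilon|t(v)|\}&=\sup_{v,v'}\{h(v)+h(v')+|t(v)|-|t(v')|\}\\
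&\le\sup_{v,v'}\{h(v)+h(v')+|t(v)-t(v')|\}=2\,\mathbb E\sup_v\{h(v)+\varepsilon t(v)\},
\end{aligned}
$$
where the last step uses the symmetry between $v$ and $v'$. This leaves $2\,\mathbb E\|\sum_i\varepsilon_iU_i\|_\infty$, which is at most $CL\sqrt{m\log d}$ by fact c) of Appendix C. ∎

The following remark is not used in the proofs.

**Remark A1.** Theorem 1 fails without an upper limit on $\lambda_\beta$. Let $\chi$ be smooth and supported on $[-1,1]$, with $0\le\chi\le\chi(0)=1$. Define $g(0)=0$ and $g'(t)=\sum_{j\ge1}\chi(|t|-4^j)$. Let the non-intercept coordinates of $W_i$ and the noise $\epsilon_i$ be independent random signs, and put $Y_i=g(4^nX_{i,2})+\epsilon_i$ and $p=q=n$.

Assumptions 1 and 2 hold with $s_\gamma=s_\beta=1$. Since $|g(\pm4^n)|\le2n$, (A.1) and (A.7) give $N^{-1}\sum_i|\tilde Y_i|=O_p(n)$. The gradient of the loss in (4) at the best intercept-only fit therefore has $L_\infty$ norm $O_p(n)$. With $\lambda_\beta=n^2$, it follows that $\hat\beta_{-1}=0$ w.h.p. The error is then at least $4^n$, whereas the stated rate would be $O_p(n^2)$.

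## C Statements of Existing Results

Facts a) to c) are covered by Vershynin (2018, Sections 2.5–2.8), and their constants are absolute. Fact d) is Lyapunov's central limit theorem.

a) The functional $\|\cdot\|_{\psi_2}$ is a norm and is monotone in $|V|$. For $j\ge1$, $(\mathbb E|V|^j)^{1/j}\le C\sqrt j\,\|V\|_{\psi_2}$. Also $\|UV-\mathbb E(UV)\|_{\psi_1}\le C\|U\|_{\psi_2}\|V\|_{\psi_2}$.

b) (Bernstein's inequality.) If $V_i$ are at most $m$ independent centered variables with $\|V_i\|_{\psi_1}\le L$, then for all $t>0$,
$$
\mathbb P\Big(\Big|\sum_iV_i\Big|\ge mLt\Big)\le2\exp\{-cm\min(t^2,t)\}.
$$

c) If $V_i\in\mathbb R^d$, $d\ge2$, are at most $m$ independent centered vectors whose coordinates have $\psi_2$ norm at most $L$, then $\mathbb E\|\sum_iV_i\|_\infty\le CL\sqrt{m\log d}$.

d) If the centered variables $V_{n,i}$ are independent for each $n$, with $\sum_i\mathbb EV_{n,i}^2=1$ and $\sum_i\mathbb EV_{n,i}^4\to0$, then $\sum_iV_{n,i}\xrightarrow{\ \mathscr L\ }N(0,1)$.
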